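\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}

\title[Fractional overdetermined problems without moving planes]{Fractional overdetermined problems in exterior and annular sets without moving planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soave and Valdinoci proved that a fractional semilinear equation in an exterior set, with constant Dirichlet and fractional Neumann data, can be solved only outside a ball. We give a short proof, based on one integral identity for the chords of the superlevel sets of the solution. It needs no moving planes, Hopf lemma or corner lemma.

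Two hypotheses of the original theorem become unnecessary, and the same argument covers annular sets.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simple proof of the symmetry theorem of N. Soave and E. Valdinoci \cite{SV} for the fractional Laplacian in exterior sets.

We first fix the notation. Let $N\ge1$ and $s\in(0,1)$. Let $G\subset\R^N$ be a non-empty bounded open set of class $\mathcal C^2$, with connected components $G_1,\dots,G_k$, whose closures are pairwise disjoint. Except when annular sets are discussed, the equation is posed in $D:=\R^N\setminus\overline G$, which may be disconnected. If $\nu$ is the unit normal to $\pa D$ pointing into $D$, we write
\[
(\pa_\nu)_s u(x_0):=\lim_{t\to0^+}\frac{u(x_0+t\nu(x_0))-u(x_0)}{t^s},\qquad x_0\in\pa D.
\]
The model result concerns $s$-harmonic functions.

\begin{theorem}\label{thm: model}
Let $u\in\mathcal C^s(\R^N)$ be a weak solution of $(-\Delta)^su=0$ in $D$, equal to a constant $a>0$ in $\overline G$ and tending to $0$ at infinity. If $(\pa_\nu)_su$ is constant on each $\pa G_i$, then $G$ is a ball, and in $D$ the function $u$ is a strictly decreasing function of the distance from its centre.
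\end{theorem}

For the Laplacian, the subject starts with J. Serrin \cite{Serrin}, and exterior problems were solved by W. Reichel \cite{Reichel} and B. Sirakov \cite{Sirakov}. The fractional problem in bounded sets is due to M. M. Fall and S. Jarohs \cite{FJ}. All these works use moving planes, as do \cite{SV} and the later papers \cite{CP,Deng}. The delicate case is that of a plane which stops orthogonally to the boundary. There a corner lemma must be matched with an expansion of order $1+s$, and this requires extra regularity: see the hypothesis added in the revised arXiv version of \cite{FJ}, and the boundary expansions in \cite{Deng}.

A second approach rests on F. Brock's continuous Steiner symmetrization \cite{Brock}, applied to local overdetermined problems in \cite{BH,Brock2}. J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao \cite{CHVY} used it for nonlocal interaction energies, by reducing to the interaction of two intervals. M. G. Delgadino and M. Vaughan \cite{DV} extended this to fractional seminorms by regularizing the kernel. S. M. Djitte and I. A. Minlend \cite{DM} then combined \cite{DV} with a Hadamard formula to solve the fractional Serrin problem in bounded convex sets, for certain power nonlinearities. These last three papers are the closest to ours in method.

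\subsection{The general results}

Consider the problem
\begin{equation}\label{pb}
\begin{cases}
(-\Delta)^su=f(u)&\text{in $D$}\\
u=a>0&\text{in $\overline G$}\\
(\pa_\nu)_su=\alpha_i\in\R&\text{on $\pa G_i$, for $i=1,\dots,k$.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm: main}
Let $f$ be locally Lipschitz, and non-increasing on $[0,t_0]$ for some $t_0>0$. Let $u\in\mathcal C^s(\R^N)$ be a weak solution of \eqref{pb} such that $0\le u<a$ in $D$ and $u(x)\to0$ as $|x|\to\infty$. Then $G$ is a ball, and in $D$ the function $u$ is a strictly decreasing function of the distance from its centre.
\end{theorem}

This is the main result of \cite{SV}, Theorem 1.3 there, with two hypotheses removed: the strict sign $\alpha_i<0$, and the Lipschitz continuity up to $\pa G$ of the boundary quotient $(u-a)/\dist(\cdot,G)^s$. The variants in \cite[Theorem 1.4, Corollaries 1.5 and 1.6]{SV} follow without a second symmetry argument.

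\begin{corollary}\label{cor}
In Theorem \ref{thm: main}, the condition $0\le u<a$ may be weakened to $0\le u\le a$ if $f(a)\le0$ or if $f$ is non-increasing on $[0,a]$. It may be weakened to $u\ge0$ if $f\le0$ on $[0,\infty)$.
\end{corollary}

We also recover the result for annular sets, \cite[Theorem 1.7]{SV}.

\begin{theorem}\label{thm: annular}
Let $\Omega\supset\overline G$ be a bounded open set of class $\mathcal C^2$, let $D:=\Omega\setminus\overline G$, and let $f$ be locally Lipschitz. Let $u\in\mathcal C^s(\R^N)$ be a weak solution of \eqref{pb} such that $0<u<a$ in $D$, $u=0$ in $\R^N\setminus\Omega$, and $(\pa_\nu)_su=\beta\in\R$ on $\pa\Omega$. Then $G$ and $\Omega$ are concentric balls, and in $D$ the function $u$ is a strictly decreasing function of the distance from their centre.
\end{theorem}

The idea of the proof is as follows. Slice all the superlevel sets of $u$ into vertical segments, which we call chords, and let them attract one another through the kernel of $(-\Delta)^s$. A chord is pulled strictly downwards by every chord with a lower midpoint. The total force on a chord is the difference of the values of $(-\Delta)^su=f(u)$ at its two ends, which is zero. Summing over the chords with midpoint above a given height, whose mutual forces cancel, we find that all midpoints have the same height.

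To make this rigorous we truncate the kernel and discard the low levels. Each operation produces one error term. The first vanishes in the limit because of the Neumann condition (Lemma \ref{lem: layer}), the second because of the sign of $f$ near $0$ (Lemma \ref{lem: tail}).

The sum of forces is formally the first variation of the energy along a continuous Steiner symmetrization, although no symmetrization is constructed here. The sign of the force (Lemma \ref{lem: force}) and the use of a regularized kernel are ideas from \cite{CHVY,DV}. That the boundary contributes only through $(\pa_\nu)_su$ is familiar from the Pohozaev identity of X. Ros-Oton and J. Serra \cite{RS2}. We use none of the results of these three papers. What we add is the comparison of the two ends of each chord in Lemma \ref{lem: layer}, which avoids shape derivatives and convexity, and the treatment of infinity.

The proof in \cite{SV} needs weak and strong maximum principles for antisymmetric functions, two Hopf lemmas, the corner lemma with its matching expansion, and a monotonicity lemma near $\pa G$. It then treats three cases to move the plane and two at the critical position, and proves connectedness separately. All of this is replaced by the three lemmas just named. We quote only two standard linear regularity estimates, of the kind also used in \cite{SV}.

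\subsection{Plan of the paper}
Section \ref{sec: prelim} contains the regularity estimates and the definition of chords. The results on exterior sets are proved in Section \ref{sec: exterior}, and Theorem \ref{thm: annular} in Section \ref{sec: annular}.

\section{Notation and preliminaries}\label{sec: prelim}

\subsection{Definitions}
Let $K(z):=c_{N,s}|z|^{-N-2s}$ be the kernel of $(-\Delta)^s$, and let
\[
\mathcal E(v,w):=\frac12\iint\big(v(x)-v(y)\big)\big(w(x)-w(y)\big)K(x-y)\,dx\,dy .
\]
As in \cite{SV}, a weak solution satisfies $\mathcal E(u,u)<\infty$ and $\mathcal E(u,\varphi)=\int f(u)\varphi$ for all $\varphi\in\mathcal C_c^\infty(D)$. By mollification, Lipschitz functions $\varphi$ with compact support in $D$ are admissible too. For $\eps>0$ we set
\[
K_\eps(z):=c_{N,s}\max\{|z|,\eps\}^{-N-2s},\qquad
L_\eps v(x):=\int_{\R^N}\big(v(x)-v(x+z)\big)K_\eps(z)\,dz .
\]
The kernel $K_\eps$ is Lipschitz and integrable. Finally, $d(x):=\min\{1,\dist(x,\R^N\setminus D)\}$.

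From now on $u$ is as in Theorem \ref{thm: main}. Constants $C$ may depend on $u$ and on the data, and any further dependence is shown by a subscript.

\subsection{Regularity}
We quote two results of Ros-Oton and Serra \cite{RS}.

\smallskip
\noindent(R1) \emph{Let $\gamma\in(0,1)$ with $\gamma+2s\notin\mathbb N$, and let $0<r<R$. If $(-\Delta)^sw=g$ in $B_R$, then}
\[
\|w\|_{\mathcal C^{\gamma+2s}(B_r)}\le C_{\gamma,r,R}\Big(\|(1+|x|)^{-N-2s}w\|_{L^1(\R^N)}+\|w\|_{\mathcal C^\gamma(B_R)}+\|g\|_{\mathcal C^\gamma(B_R)}\Big).
\]

\noindent(R2) \emph{Let $U$ be a bounded open set of class $\mathcal C^{1,1}$. If $w\in H^s(\R^N)$ vanishes outside $U$ and solves $(-\Delta)^sw=g$ weakly in $U$, with $g\in L^\infty(U)$, then $w/\dist(\cdot,\pa U)^s$ extends continuously from $U$ to $\overline U$.}
\smallskip

The first is \cite[Corollary 2.4]{RS}, after mollification and covering. The second is \cite[Theorem 1.2]{RS}. It may be applied on each component of $U$, since restricting $w$ to a component changes $g$ there by a bounded function.

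\begin{lemma}\label{lem: reg}
The function $u$ is $\mathcal C^1$ in $D$ and solves the equation pointwise. For $x\in D$, $|z|\le d(x)/2$ and $\eps\le d(x)/2$,
\begin{gather}
|\nabla u(x)|\le Cd(x)^{s-1},\qquad |u(x+z)-u(x)-\nabla u(x)\cdot z|\le C\,\frac{|z|^{1+s}}{d(x)},\label{taylor}\\
|L_\eps u(x)-f(u(x))|\le C\,\frac{\eps^{1-s}}{d(x)}.\label{trunc}
\end{gather}
Moreover $f(0)=0$, and
\begin{equation}\label{bdry}
u(x)=a+\big(\alpha_i+o(1)\big)d(x)^s\qquad\text{as $\dist(x,G_i)\to0$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho:=d(x)$ and $w(z):=\rho^{-s}(u(x+\rho z)-u(x))$. Then $w(0)=0$, $[w]_{\mathcal C^s(\R^N)}\le C$, and $(-\Delta)^sw=\rho^sf(u(x)+\rho^sw)$ in $B_1$. As $f$ is locally Lipschitz, (R1) turns a $\mathcal C^\gamma$ bound for $w$ into a $\mathcal C^{\gamma+2s}$ bound in a smaller ball. Starting from $\gamma=s$, and lowering $\gamma$ when needed, we reach $\gamma=1-s$ in finitely many steps. One more step gives $\|w\|_{\mathcal C^{1+s}(B_{1/2})}\le C$, and hence \eqref{taylor}.

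Since $1+s>2s$, the equation holds pointwise. The kernel $K-K_\eps$ is even, vanishes outside $B_\eps$, and lies between $0$ and $K$. Integrating the second inequality in \eqref{taylor} against it gives \eqref{trunc}. Letting $|x|\to\infty$ and then $\eps\to0$ in \eqref{trunc} gives $f(0)=0$.

Finally, take a ball $B\supset\overline G$ and $\chi\in\mathcal C^\infty_c(B)$ equal to $1$ near $\overline G$. The function $(1-\chi)(u-a)$ has finite $\mathcal C^{1+s}(\R^N)$ norm, so its fractional Laplacian is bounded. Thus (R2) applies to $\chi(u-a)$ in $B\setminus\overline G$. So $(u-a)/d^s$ is continuous up to $\pa G_i$, where it equals $\alpha_i$ by \eqref{pb}.
\end{proof}

For $\delta\in(0,a)$ let $D_\delta:=\{\delta<u<a\}\subset D$. This set is bounded and $\pa D$ is of class $\mathcal C^2$, so $|D_\delta\cap\{d\le r\}|\le C_\delta r$ for all $r>0$. Summing over dyadic layers and using \eqref{taylor}, we get
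\begin{equation}\label{layers}
\int_{D_\delta\cap\{d\le r\}}|\nabla u|\le C_\delta r^s,\qquad
\int_{D_\delta\cap\{d> r\}}\frac{|\nabla u|}{d}\le C_\delta r^{s-1}.
\end{equation}

\subsection{Chords}
Write $x=(x',x_N)$. A \emph{chord of level $t\in(0,a)$ over $x'$} is a connected component $I$ of $\{u>t\}\cap(\{x'\}\times\R)$. It is a bounded open segment. We denote by $p_I$ and $q_I$ its lower and upper ends, and by $m_I$ the last coordinate of its midpoint. Then
\[
u(p_I)=u(q_I)=t,\qquad p_I,q_I\in D .
\]
We define a measure $\mu$ on the set of chords by
\[
\int\Phi\,d\mu:=\int_{\R^{N-1}}\int_0^a\ \sum_{I\text{ of level $t$ over }x'}\Phi(I)\,dt\,dx',
\]
with no integral in $x'$ if $N=1$. Equivalently, $\mu$ is the image of $|I|^{-1}dx\,dt$ under the map sending $(x,t)$, with $0<t<u(x)$, to the chord $I$ of level $t$ through $x$. This map is Borel, because the heights of $p_I$ and $q_I$ are semicontinuous in $(x,t)$.

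Let $\Ch_\delta$ be the set of chords of level greater than $\delta$. For every Borel function $g\ge0$ on $\R^N$,
\begin{align}
\int_{\Ch_\delta}\Big(\int_Ig\,dx_N\Big)d\mu(I)&=\int_{\R^N}(u-\delta)_+\,g,\label{cake}\\
\int_{\Ch_\delta}\big(g(p_I)+g(q_I)\big)\,d\mu(I)&\le2\int_{D_\delta}g\,|\nabla u| .\label{area}
\end{align}
Indeed, \eqref{cake} is Fubini's theorem. For \eqref{area}, note that a point is an end of at most two chords, and use on each vertical line the area formula $\int\sum_{\phi(r)=t}g(r)\,dt=\int g|\phi'|\,dr$, valid for $\mathcal C^1$ functions $\phi$ on open subsets of $\R$. By \eqref{area} and \eqref{layers} with $r=1$, we have $\mu(\Ch_\delta)<\infty$.

\section{The problem in exterior sets}\label{sec: exterior}

We now prove Theorem \ref{thm: main}. The downward force exerted on a chord $I$ by a chord $J$ is
\[
F_\eps(I,J):=\int_J\big(K_\eps(p_I-y)-K_\eps(q_I-y)\big)\,dy_N
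=-\int_I\int_J\pa_NK_\eps(x-y)\,dy_N\,dx_N .
\]
It is bounded on $\Ch_\delta\times\Ch_\delta$, and $F_\eps(J,I)=-F_\eps(I,J)$ because $\pa_NK_\eps$ is odd.

\begin{lemma}\label{lem: force}
If $m_I>m_J$, then $F_\eps(I,J)\ge0$, and as $\eps\downarrow0$ it increases to a limit $F(I,J)\in(0,\infty]$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ lie over $x'$ and $y'$, and let $m:=m_I-m_J$. Let $\theta$ be the convolution of the indicator functions of the two intervals centred at $0$ with lengths $|I|$ and $|J|$. It is even, non-increasing on $[0,\infty)$, and positive exactly on an interval $(-\ell,\ell)$. The function $\kappa_\eps(r):=-\pa_NK_\eps(x'-y',r)$ is odd, so
\[
F_\eps(I,J)=\int_\R\kappa_\eps(r)\,\theta(r-m)\,dr=\int_0^\infty\kappa_\eps(r)\big[\theta(r-m)-\theta(r+m)\big]\,dr .
\]
For $r>0$ the bracket is nonnegative, and it is positive near $r=\max\{m,\ell\}$. Also, for $r>0$, $\kappa_\eps(r)$ is nonnegative and increases to $-\pa_NK(x'-y',r)>0$ as $\eps\downarrow0$.
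\end{proof}

The next lemma is the only one that relies on the overdetermined condition, through \eqref{bdry}.

\begin{lemma}\label{lem: layer}
Let $R_\eps(I):=|L_\eps u(q_I)-L_\eps u(p_I)|$. For every $\delta\in(0,a)$,
\[
\lim_{\eps\to0}\int_{\Ch_\delta}R_\eps\,d\mu=0 .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{omega}
\omega(\eps):=\eps^s\sup_{\Ch_\delta}R_\eps\to0\qquad\text{as $\eps\to0$.}
\end{equation}
Take $\eps_n\to0$ and chords $I_n\in\Ch_\delta$ with ends $p_n,q_n$. It suffices to show that $\eps_n^sR_{\eps_n}(I_n)\to0$ along a subsequence, so we may assume that $p_n\to p$ and $q_n\to q$. If $p,q\in D$, the claim follows from \eqref{trunc} and $u(p_n)=u(q_n)$. Otherwise the levels tend to $a$, so the segment $[p,q]$ lies in $\{u=a\}=\overline G$. Hence $p$ and $q$ belong to the same $\pa G_i$.

Let $x_n\to x_0$ be either of the two sequences of ends. We may assume that $d(x_n)/\eps_n\to\tau\in[0,\infty]$. We claim that
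\begin{equation}\label{blow}
\eps_n^sL_{\eps_n}u(x_n)=\int_{\R^N}\frac{u(x_n)-u(x_n+\eps_nz)}{\eps_n^s}\,K_1(z)\,dz\ \longrightarrow\ \alpha_i\,h(\tau),
\end{equation}
where $h(\tau):=\int\big(\tau^s-(\tau+z_1)_+^s\big)K_1(z)\,dz$ for finite $\tau$, and $h(\infty):=0$. For $\tau=\infty$ this follows from \eqref{trunc}. For $\tau<\infty$ we have $d(x_n+\eps_nz)/\eps_n\to(\tau+\nu(x_0)\cdot z)_+$, since the signed distance from $\pa G$ is $\mathcal C^1$ near $x_0$. By \eqref{bdry}, the quotient in \eqref{blow} tends to $\alpha_i\big(\tau^s-(\tau+\nu(x_0)\cdot z)_+^s\big)$. It is bounded by $C|z|^s$, so dominated convergence and the rotation invariance of $K_1$ give \eqref{blow}.

If $\alpha_i=0$, the limit in \eqref{blow} is zero for both ends. If $\alpha_i\ne0$, then $u(p_n)=u(q_n)$ and \eqref{bdry} give $d(p_n)/d(q_n)\to1$, so both ends have the same $\tau$. In either case the two limits agree, which proves \eqref{omega}.

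Now fix $M\ge2$. By \eqref{area} and \eqref{layers}, the chords of $\Ch_\delta$ with an end in $\{d\le M\eps\}$ have total measure at most $C_\delta(M\eps)^s$. For the other chords, \eqref{trunc} gives $R_\eps(I)\le C\eps^{1-s}\big(d(p_I)^{-1}+d(q_I)^{-1}\big)$. Using \eqref{area} and \eqref{layers} again, we obtain
\[
\int_{\Ch_\delta}R_\eps\,d\mu\le C_\delta M^s\omega(\eps)+C_\delta M^{s-1}.
\]
Let $\eps\to0$ and then $M\to\infty$.
\end{proof}

The effect of the levels below $\delta$ is measured by
\[
T_\delta(x):=\int_{\R^N}\big(\delta-u(y)\big)_+K(x-y)\,dy,\qquad x\in D_\delta .
\]

\begin{lemma}\label{lem: tail}
We have $\displaystyle\liminf_{\delta\to0}\int_{D_\delta}T_\delta\,|\nabla u|=0$.
\end{lemma}

\begin{proof}
Since $f(0)=0$, there is $b\in(0,a/2)$ with $f\le0$ on $[0,2b]$. For $\sigma\in(0,b]$ let $\eta_\sigma:=\min\{(u/\sigma-1)_+,1\}$. The function $\eta_\sigma-\eta_b$ is nonnegative, Lipschitz, and supported in the compact subset $\{\sigma\le u\le 2b\}$ of $D$. Testing the equation with it gives $\mathcal E(u,\eta_\sigma)\le\mathcal E(u,\eta_b)\le\mathcal E(u,u)/b$. On the other hand, $\eta_\sigma=\frac1\sigma\int_\sigma^{2\sigma}\mathbf 1_{\{u>\delta\}}\,d\delta$, so
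\begin{align*}
\mathcal E(u,\eta_\sigma)&=\frac1\sigma\int_\sigma^{2\sigma}\iint_{\{u(y)\le\delta<u(x)\}}\big(u(x)-u(y)\big)K(x-y)\,dx\,dy\,d\delta\\
&\ge\frac1\sigma\int_\sigma^{2\sigma}\int_{D_\delta}T_\delta\,dx\,d\delta .
\end{align*}
Hence $\int_{D_\delta}T_\delta\le C$ along some sequence $\delta\to0$.

Fix $\rho\in(0,a/2)$. The sets $\{u>\rho\}$ and $\{u<\rho/2\}$ are at positive distance, so $T_\delta\le C_\rho\delta$ in $D_\rho$ for $\delta<\rho/2$. As $\nabla u\in L^1(D_\rho)$, it follows that
\[
\liminf_{\delta\to0}\int_{D_\delta}T_\delta\,|\nabla u|\le C\sup_{\{u\le\rho\}}|\nabla u| .
\]
In $\{u\le a/2\}$ the function $d$ is bounded away from zero. There, \eqref{taylor} with $z=-r\nabla u/|\nabla u|$, together with $u\ge0$, gives $|\nabla u|\le u/r+Cr^s$ for all small $r>0$. So the supremum tends to $0$ with $\rho$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: main}]
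Let $v:=(u-\delta)_+$ and $I\in\Ch_\delta$. Since $v(p_I)=v(q_I)$, formula \eqref{cake} gives
\begin{equation}\label{balance}
\int_{\Ch_\delta}F_\eps(I,J)\,d\mu(J)=K_\eps*v(p_I)-K_\eps*v(q_I)=L_\eps v(q_I)-L_\eps v(p_I).
\end{equation}
Moreover $v=u-\delta+(\delta-u)_+$, so $|L_\eps v-L_\eps u|\le T_\delta$ in $D_\delta$.

Fix $\lambda\in\R$, and split the chords into $A:=\{m_I>\lambda\}$ and $B:=\{m_I\le\lambda\}$. Integrate \eqref{balance} over $I\in A\cap\Ch_\delta$. The pairs with $J\in A$ cancel by antisymmetry, and by \eqref{area} we are left with
\[
\int_{A\cap\Ch_\delta}\int_{B\cap\Ch_\delta}F_\eps(I,J)\,d\mu(J)\,d\mu(I)\le\int_{\Ch_\delta}R_\eps\,d\mu+2\int_{D_\delta}T_\delta\,|\nabla u| .
\]
Let $\eps\to0$ and then $\delta\to0$. The three lemmas and monotone convergence give $\int_A\int_BF\,d\mu\,d\mu=0$. As $F>0$ on $A\times B$, either $\mu(A)=0$ or $\mu(B)=0$.

This holds for every $\lambda$, so $m_I$ equals a constant $\bar\lambda$ for $\mu$-almost every chord. Thus, for almost every $(x',t)$, the set $\{r:u(x',r)>t\}$ is empty or is an interval centred at $\bar\lambda$. Integrating in $t$ and using continuity, we see that $u(x',x_N)$ is a non-increasing function of $|x_N-\bar\lambda|$ for every $x'$.

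The direction $e_N$ was arbitrary. Every hyperplane of symmetry of $u$ contains the barycentre of $\overline G=\{u=a\}$, which we take as the origin. Hence $u$ is invariant under all reflections fixing the origin, so it is radial, and it is non-increasing in $|x|$. Therefore $\overline G$ is a closed ball, and $G$, being of class $\mathcal C^2$, is its interior.

To see that the monotonicity is strict, suppose that $x,y\in D$, $|x|<|y|$ and $u(x)=u(y)$. Let $z\mapsto z^*$ be the reflection exchanging $x$ and $y$, and let $H:=\{z:|z-x|<|z-y|\}$. As $0\in H$, the function $w(z):=u(z)-u(z^*)$ is nonnegative in $H$. It is not identically zero, because $\pa H$ misses the barycentre. Since $w(x)=0$,
\[
0=f(u(x))-f(u(y))=(-\Delta)^sw(x)=-\int_Hw(z)\big(K(x-z)-K(y-z)\big)\,dz<0,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Corollary \ref{cor} and Theorem \ref{thm: model}}
The proof of Lemma \ref{lem: reg} does not use the inequalities $0\le u<a$. So in all cases the equation holds pointwise and $f(0)=0$. In particular, $f(a)\le0$ if $f$ is non-increasing on $[0,a]$.

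As $u$ is not constant, at a global maximum point $x\in D$ we would have $f(u(x))=(-\Delta)^su(x)>0$. Each set of hypotheses excludes this, so $u<a$ in $D$. When $f\equiv0$, a negative minimum is excluded in the same way. Hence Theorem \ref{thm: main} applies.\qed

\section{The problem in annular sets}\label{sec: annular}

\begin{proof}[Proof of Theorem \ref{thm: annular}]
Now $D=\Omega\setminus\overline G$. Estimates \eqref{taylor} and \eqref{trunc} hold with the same proof. Let $\chi\in\mathcal C_c^\infty(\Omega)$ be equal to $1$ near $\overline G$. Applying (R2) to $u-a\chi$ in $D$ gives \eqref{bdry}, and also $u=(\beta+o(1))d^s$ near $\pa\Omega$.

Since $\{u>0\}$ is bounded, we can take $\delta=0$ throughout. Then $T_0=0$, and Lemma \ref{lem: tail} is not needed. In the proof of \eqref{omega} there is one new possibility, namely that the levels tend to $0$. In that case $p,q\in\pa\Omega$, and the argument applies with $\beta$ in place of $\alpha_i$. The conclusion of the proof of Theorem \ref{thm: main} then shows that $u$ is radial and non-increasing, and strictly decreasing in $D$. Hence $\overline G=\{u=a\}$ and $\Omega=\{u>0\}$ are concentric balls.
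\end{proof}

\end{document}
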